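# A short proof of the Shumyatsky–Silveira theorem on automorphisms whose fixed points are Engel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an elementary abelian group $A$ of order $q^2$ act coprimely on a finite group $G$. Shumyatsky and Silveira proved that if the fixed points of every nontrivial element of $A$ are $n$-Engel in $G$, then $G$ is $k$-Engel for some $k=k(n,q)$. We prove this by reducing one universal Lie ring modulo primes. The proof uses no powerful $p$-groups, no Lazard theory, no theorem on soluble groups and no quantitative Lie theory. Apart from textbook facts, it quotes only the qualitative form of Zelmanov's nilpotency theorem.

## 1. Introduction

Commutators are left-normed, and $[y,{}_nx]=[y,x,\dots,x]$ with $n$ copies of $x$. An element $x$ of a group $G$ is *$n$-Engel in $G$* if $[y,{}_nx]=1$ for all $y\in G$. The group is *$n$-Engel* if all its elements are.

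Fix a prime $q$, an integer $n\ge1$ and an elementary abelian group $A$ of order $q^2$. Put $A^\#=A\setminus\{1\}$. Call a finite group $G$ with an action of $A$ *admissible* if $q\nmid|G|$ and, for each $a\in A^\#$, every element of $C_G(a)$ is $n$-Engel in $G$.

**Theorem.** *For each $m\geq 1$ there is a number $c=c(m,n,q)$ such that every $m$-generator subgroup of an admissible group is nilpotent of class at most $c$. In particular, every admissible group is $k$-Engel with $k=c(2,n,q)$.*

The last sentence is the main theorem of Shumyatsky and Silveira [10, Theorem 1.2], an Engel analogue of a theorem of Khukhro and Shumyatsky on exponents [5]. The class bound is implicit in [10]. What is new here is the proof.

### The known proof

The only earlier proof I know is that of [10]. It has three stages.

1. Quantitative versions of the theorems of Zelmanov [11] and Bahturin–Zaicev [3] are transferred from Lie algebras to Lie rings. This bounds the class of admissible $p$-groups with boundedly many generators, except for finitely many primes $p$.
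2. For the exceptional primes, the argument is repeated in the Lie algebra of the Zassenhaus filtration. A finite version of Lazard's analyticity criterion [5] then gives a powerful subgroup of bounded index.
3. The Lubotzky–Mann theory of powerful groups and another use of stage 1 bound the derived length. A quantitative form of Gruenberg's theorem on soluble groups finally bounds the class.

Later work on related problems [1, 2, 6] also treats large and small primes separately, using powerful or $p$-adic analytic groups for the small ones. The profinite generalizations in [1, 2] use the theorem of [10] as an input.

### What is new

Stages 2 and 3 can be omitted, and stage 1 needs no bounds. The reason is the following elementary fact.

> $(*)$ A finitely generated abelian group $M$ with $M=pM$ is finite of order prime to $p$.

We define one graded Lie ring $U$ that maps onto the lower central Lie rings of all the relevant groups. We show that $U/pU$ is nilpotent for each prime $p\ne q$, without estimating the class. By $(*)$, some homogeneous component of $U$ is then a finite $q$-group. That component vanishes in every quotient of order prime to $q$, which gives the theorem for all primes at once.

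This argument occupies Section 3. It uses three lemmas whose counterparts are quoted without proof in [10]. We prove them in Section 4, so that even the Bahturin–Zaicev theorem is not assumed.

Several devices are borrowed. The eigenvector argument in Step 2 comes from [5, 10] and appears over fields in [1]. Free Lie rings with permuted generators occur in [10, Proposition 2.6]. Reduction modulo $p$ occurs in the proof of [10, Theorem 2.8], a result applied there only to subrings of centralizers.

Like [10], we rely on Zelmanov's theorem and obtain no explicit value of $k$. Such an input is to be expected: for the trivial action, the class bound above is already Zelmanov's bound for finite $m$-generator $n$-Engel groups.

## 2. Tools

We use three textbook facts about a finite group $G$. In the first two, $A$ acts on $G$ and $q\nmid|G|$.

* **(F1)** If $B\le A$ and $N\trianglelefteq G$ is $B$-invariant, then $C_{G/N}(B)=C_G(B)N/N$ [4, Theorem 6.2.2].
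* **(F2)** $G$ is generated by the subgroups $C_G(a)$, $a\in A^\#$ [4, Theorem 6.2.4].
* **(F3)** (Baer) If $G$ is generated by elements that are $n$-Engel in $G$, then $G$ is nilpotent [9, 12.3.7].

For a group $H$, let $\operatorname{gr}H=\bigoplus_{j\ge1}\gamma_j(H)/\gamma_{j+1}(H)$ be the graded Lie ring of its lower central series. It is generated by the images in degree $1$ of any generating set of $H$.

In a Lie algebra we compose the maps $\operatorname{ad}x\colon y\mapsto[y,x]$ from left to right, so that $\operatorname{ad}$ preserves brackets. An element $x$ is *ad-nilpotent* if $\operatorname{ad}x$ is nilpotent. A *Lie set* is a subset closed under the bracket. A Lie algebra is *PI* if it satisfies a nontrivial polynomial identity.

**Theorem Z** (Zelmanov [11, Theorem 1.1]). *Let $L$ be a PI Lie algebra over a field, generated by a finite set $X$. If all elements of the Lie set generated by $X$ are ad-nilpotent, then $L$ is nilpotent.*

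Here are the three lemmas.

**Lemma 1.** *Let $H$ be admissible. For homogeneous elements $y,x,x_1,\dots,x_n$ of $\operatorname{gr}H$, of arbitrary degrees, we have*

$$[y,{}_nx]=0\qquad\text{if $x$ is fixed by some }a\in A^\#, \tag{E1}$$

$$\sum_{\sigma\in \operatorname{Sym}(n)}[y,x_{\sigma(1)},\dots,x_{\sigma(n)}]=0\qquad\text{if $x_1,\dots,x_n$ are fixed by }A. \tag{E2}$$

**Lemma 2.** *Let $L=\bigoplus_{\chi\in\Gamma}L_\chi$ be a Lie algebra over a field, graded by a finite abelian group $\Gamma$ with identity $\mathbf 1$. If the sum in (E2) vanishes for all $y\in L$ and $x_1,\dots,x_n\in L_{\mathbf 1}$, then $L$ is PI.*

**Lemma 3.** *Let $S$ be a Lie set of ad-nilpotent elements in a PI Lie algebra $L$ over a field. Then every element of the linear span of $S$ is ad-nilpotent in $L$.*

## 3. Proof of the theorem

**Step 1. The universal ring.** Let $F$ be the free Lie ring on generators $X_{i,a}$ of degree $1$, where $1\le i\le m$ and $a\in A$. Let $A$ act on $F$ by $X_{i,a}^{\,b}=X_{i,ab}$. Let $I$ be the ideal generated by the left sides of (E1) and (E2), for all homogeneous $y,x,x_1,\dots,x_n\in F$ satisfying the stated fixed-point conditions.

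The ideal $I$ is graded and $A$-invariant. So $A$ acts on the graded Lie ring

$$U=F/I=\bigoplus_{j\ge1}U_j,$$

which depends only on $m,n,q$. Each $U_j$ is a finitely generated abelian group, and $U_{j+1}=[U_j,U_1]$.

**Step 2. For each prime $p\ne q$, we have $U_j=pU_j$ for all sufficiently large $j$.**

Let $K$ be an algebraic closure of $\mathbb F_p$, and put $L=U\otimes_{\mathbb Z}K$. It suffices to show that $L$ is nilpotent, since then $(U_j/pU_j)\otimes_{\mathbb F_p}K=0$ for large $j$.

For $B\le A$, let $S_B$ be the image in $L$ of the set of homogeneous elements of $C_F(B)$. This is a Lie set. It spans $C_L(B)$, because the projection $x\mapsto|B|^{-1}\sum_{b\in B}x^b$ of $L$ onto $C_L(B)$ sends the image of each homogeneous element of $F$ to a scalar multiple of an element of $S_B$.

Since $p\neq q$, the common eigenspaces of $A$ form a grading

$$L=\bigoplus_{\chi\in\operatorname{Hom}(A,K^\times)}L_\chi,\qquad L_{\mathbf 1}=C_L(A).$$

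As $S_A$ spans $L_{\mathbf 1}$, the multilinear relation (E2) holds for all $y\in L$ and $x_i\in L_{\mathbf 1}$. By Lemma 2, $L$ is PI.

For $a\in A^\#$, the elements of $S_{\langle a\rangle}$ are ad-nilpotent in $L$ by (E1). By Lemma 3, so are all elements of $C_L(a)$. Every character $\chi$ has cyclic image, so its kernel contains some $a\in A^\#$, and then $L_\chi\subseteq C_L(a)$. Thus the Lie set $\bigcup_\chi L_\chi$ consists of ad-nilpotent elements.

This Lie set contains a finite generating set of $L$, namely the eigenspace components of the images of the $X_{i,a}$. By Theorem Z, $L$ is nilpotent.

**Step 3. Some component $U_{c+1}$ is a finite $q$-group.**

Apply Step 2 and $(*)$ to any one prime other than $q$. This shows that some $U_d$ is finite, say of order $e$. Since $U_{j+1}=[U_j,U_1]$, for all $j\ge d$ we have $eU_j=0$, and so $U_j$ is finite.

Now apply Step 2 and $(*)$ to the finitely many primes $p\ne q$ dividing $e$. For a sufficiently large $c\ge d$, none of them divides $|U_{c+1}|$. Hence $U_{c+1}$ is a finite $q$-group. The number $c$ depends only on $U$, and therefore only on $m,n,q$.

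**Step 4. Return to the group.** Let $G$ be admissible. By (F2) and (F3), $G$ is nilpotent. Given $g_1,\dots,g_m\in G$, put

$$H=\langle g_i^a: 1\le i\le m,\ a\in A\rangle .$$

This subgroup is $A$-invariant, and hence admissible. The assignment $X_{i,a}\mapsto g_i^a\gamma_2(H)$ defines a surjective homomorphism $F\to\operatorname{gr}H$ that preserves degrees and commutes with $A$. By Lemma 1 it kills $I$.

Thus $\gamma_{c+1}(H)/\gamma_{c+2}(H)$ is a quotient of the $q$-group $U_{c+1}$. Its order is prime to $q$, so it is trivial. Since $H$ is nilpotent, $\gamma_{c+1}(H)=1$. In particular, for $m=2$ we obtain $[g_1,{}_cg_2]=1$. $\qquad\blacksquare$

## 4. Proofs of the lemmas

The methods of this section are known. Lemma 1 is proved by the classical linearization argument that goes back to Higman. Lemma 2 is a special case of the Bahturin–Zaicev theorem [3]. We use the same kind of dimension count, based on Razmyslov's indecomposable words [8] and their generating functions (see Petrogradsky [7]). Lemma 3 combines Theorem Z with [5, Lemma 5], which we reprove.

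### Proof of Lemma 1

By (F1), an element of $\gamma_j(H)/\gamma_{j+1}(H)$ fixed by $B\le A$ has a representative in $\gamma_j(H)\cap C_H(B)$. This gives (E1) at once.

For (E2), let $\Phi$ be the free group on $t_0,\dots,t_n$, and write $\Phi_j=\gamma_j(\Phi)$. Let $\delta_i$ be the endomorphism that kills $t_i$ and fixes the other generators. The $\delta_i$ are commuting idempotents. Put

$$R=\bigcap_{i=0}^n\ker\delta_i,\qquad \Delta_i(w)=w\,\delta_i(w)^{-1},\qquad \Delta=\Delta_0\circ\dots\circ\Delta_n .$$

Each $\delta_i$ commutes with each $\Delta_j$, and $\delta_i(\Delta_i(w))=1$. Hence $\Delta$ maps $\Phi$ into $R$. It also fixes $R$ pointwise.

Call a left-normed commutator in the generators *full* if it involves all of them. Full commutators lie in $R$. The abelian group $\Phi_j/\Phi_{j+1}$ is generated by the left-normed commutators of weight $j$. On this group $\Delta$ induces the endomorphism $\prod_i(1-\delta_i)$, which fixes the full commutators and kills the others. This has two consequences.

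(a) Every element of $R\cap\Phi_j$ is a product of full commutators of weight $j$, their inverses, and an element of $R\cap\Phi_{j+1}$.

(b) Expanding $[t_0,{}_n(t_1\cdots t_n)]$ multilinearly modulo $\Phi_{n+2}$ gives

$$\Delta\big([t_0,{}_n(t_1\cdots t_n)]\big)=\Big(\prod_{\sigma\in \operatorname{Sym}(n)}[t_0,t_{\sigma(1)},\dots,t_{\sigma(n)}]\Big)\,\rho,\qquad \rho\in R\cap\Phi_{n+2}, \tag{1}$$

where the product is taken in any fixed order.

Let $y,x_1,\dots,x_n$ have degrees $d_0,\dots,d_n$, with sum $D$. Choose representatives $h_i\in\gamma_{d_i}(H)$ with $h_1,\dots,h_n\in C_H(A)$, and substitute $t_i\mapsto h_i$ in (1).

The left side is a product of words $[t_0,{}_nu]^{\pm1}$ with $u\in\langle t_1,\dots,t_n\rangle$, so it maps to $1$. By repeated use of (a), $\rho$ is a product of full commutators of weight at least $n+2$, their inverses, and an element of $\Phi_{D+1}$. Each such commutator involves every $t_i$, and some $t_i$ at least twice. So $\rho$ maps into $\gamma_{D+1}(H)$. Reading (1) in $\gamma_D(H)/\gamma_{D+1}(H)$ gives (E2). $\qquad\blacksquare$

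### Proof of Lemma 2

We consider words without repeated letters in the alphabet $z_1<z_2<\cdots$. A *$d$-chain* is a word $v_1\cdots v_d$, with all $v_i$ nonempty, in which the first letter of each $v_i$ is greater than every later letter of $v_1\cdots v_d$. A word is *$d$-free* if no block of consecutive letters in it is a $d$-chain. Let $a_d(N)$ be the number of $d$-free permutations of $z_1,\dots,z_N$. Thus $a_d(0)=1$, and $a_1(N)=0$ for $N\ge1$.

*There are few $d$-free words.* Let $d\ge2$. If a permutation $u\,z_{N+1}v$ of $z_1,\dots,z_{N+1}$ is $d$-free, then $u$ is $d$-free. Moreover $v$ is $(d-1)$-free, since a $(d-1)$-chain in $v$ extends to a $d$-chain starting at $z_{N+1}$. Hence

$$a_d(N+1)\le\sum_{i=0}^N\binom Ni a_d(i)\,a_{d-1}(N-i).$$

Define entire functions by $f_1=1$ and $f_d(\zeta)=\exp\int_0^\zeta f_{d-1}(\xi)\,d\xi$. Then $f_d(0)=1$ and $f_d'=f_df_{d-1}$. Leibniz's rule and induction give $a_d(N)\le f_d^{(N)}(0)$.

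Now put $r=|\Gamma|$ and $d=nr$. The Taylor series of $f_d$ converges at $\zeta=r$, so its terms tend to zero. We can therefore fix $N$ with

$$r^Na_d(N)<N!. \tag{2}$$

*The other words can be rewritten.* In the free associative algebra on the $z_i$, let $V$ be the span of the $N!$ permutations of $z_1,\dots,z_N$. For $\tau=(\tau_1,\dots,\tau_N)\in\Gamma^N$, let $V_\tau$ be the subspace of elements of $V$ that vanish under every substitution $z_i\mapsto\operatorname{ad}x_i$ with $x_i\in L_{\tau_i}$. We claim that the $d$-free permutations span $V/V_\tau$.

Give $z_i$ the degree $\tau_i$, and suppose that a permutation $w$ contains a $d$-chain $v_1\cdots v_d$. Among the $nr+1$ prefixes $v_1\cdots v_i$, $0\le i\le d$, some $n+1$ have the same degree in $\Gamma$. Cutting at their ends gives

$$w=s\,u_1\cdots u_n\,t,$$

where $u_1\cdots u_n$ is an $n$-chain and every $u_i$ has degree $\mathbf 1$. Let $[u_i]$ be the left-normed Lie commutator of the letters of $u_i$. Under the substitutions above it becomes $\operatorname{ad}$ of an element of $L_{\mathbf 1}$. So the hypothesis gives

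$$\sum_{\sigma\in \operatorname{Sym}(n)}s\,[u_{\sigma(1)}]\cdots[u_{\sigma(n)}]\,t\in V_\tau. \tag{3}$$

The expansion of $[u_i]$ is $u_i$ plus signed rearrangements of $u_i$ that begin with a different letter. Thus $w$ has coefficient $1$ in (3). Any other word in (3) has the form $s\,u'_{\sigma(1)}\cdots u'_{\sigma(n)}t$, with $u_i'$ occurring in $[u_i]$.

Take the least $j$ with $u'_{\sigma(j)}\ne u_j$. Then $\sigma(j)\ge j$, and $u'_{\sigma(j)}$ begins with a letter that comes after the first letter of $u_j$ in the chain. That letter is smaller, so this word is lexicographically smaller than $w$. The claim follows by induction on the lexicographic order.

*Conclusion.* Each of the $r^N$ subspaces $V_\tau$ has codimension at most $a_d(N)$ in $V$. By (2), their intersection contains a nonzero element $\sum_\pi\alpha_\pi z_{\pi(1)}\cdots z_{\pi(N)}$. By multilinearity, $L$ satisfies the identity

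$$\sum_{\pi\in \operatorname{Sym}(N)}\alpha_\pi[y,x_{\pi(1)},\dots,x_{\pi(N)}]=0 .$$

It is nontrivial, because $yx_{\pi(1)}\cdots x_{\pi(N)}$ has coefficient $\alpha_\pi$ in its associative expansion. $\qquad\blacksquare$

### Proof of Lemma 3

Let $x$ be a linear combination of $s_1,\dots,s_l\in S$. By Theorem Z, these elements generate a nilpotent subalgebra, say of class at most $h$, where $h\geq1$. List the formal commutators $b_1,\dots,b_t$ in $s_1,\dots,s_l$ of weights $1,\dots,h$. Their values lie in $S$, so the operators $D_i=\operatorname{ad}b_i$ on $L$ are nilpotent. Give $D_i$ the weight of $b_i$.

Each $D_iD_j-D_jD_i$ is either zero or some $D_k$ whose weight is the sum of the weights of $D_i$ and $D_j$. Hence every product of the $D_i$ is a linear combination of ordered products $D_1^{e_1}\cdots D_t^{e_t}$ of the same total weight. This follows by induction on the number of factors and then on the number of inversions.

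In particular, $(\operatorname{ad}x)^N$ is a linear combination of ordered products of weight $N$. In each of them some exponent $e_i$ is at least $N/(ht)$, so they all vanish when $N$ is large. $\qquad\blacksquare$
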